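\documentclass[leqno,a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{prob}{Problem}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{conv}{Convention}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\hh}{\mathfrak{h}}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cl}{cl}

\title{\normalsize\bfseries FINITE CENTRALISERS IN AMENABLE GROUPS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that every finite group acts fixed-point-freely on a finitely generated amenable group that satisfies no law. In particular, a finitely generated amenable group with a self-centralising element of prime order need not be virtually nilpotent, in contrast with what happens for locally finite groups and for polycyclic groups. More generally, a non-elementary cubulated hyperbolic group has infinite amenable quotients in which finitely many prescribed elements of prime order keep their finite centralisers. The proof combines Dehn filling with a version of Behrend's sphere construction on trees.
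\end{abstract}

\tableofcontents

\section{Introduction}

An action of a group $P$ on a group $A$ by automorphisms is \emph{fixed-point-free} if no non-trivial element of $P$ fixes a non-trivial element of $A$. When $A$ and $P$ are finite and non-trivial, this restricts both groups severely. By a classical result of W.~Burnside, $P$ contains no subgroup $\Z/p\times\Z/p$. By a theorem of J.~G.~Thompson, $A$ is nilpotent, \cite{Tho}. At the other extreme, every finite group acts fixed-point-freely on a free group. We want to know on which side amenable groups fall.

\begin{prob}
Let $G$ be a finitely generated amenable group containing an element of prime order whose centraliser is finite. Must $G$ be virtually nilpotent?
\end{prob}

The conclusion holds for polycyclic groups, \cite{End}. It holds for all locally finite groups by work of P.~Fong, B.~Hartley and T.~Meixner, and E.~I.~Khukhro, \cite{Fon,HM,Khu}, which builds on \cite{Hig,Tho}. The usual sources of exotic amenable groups, such as wreath products, branch groups and topological full groups, are of no help. They contain many elements whose conjugates under a given element $f$ of finite order have disjoint supports, and the product of these conjugates commutes with $f$.

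We have not found the problem printed in this form, but it is the first obstacle in a question of V.~Bergelson: does every infinite amenable group contain an infinite abelian subgroup, \cite[Question~11.1]{Ber}? The same obstacle appears in the folklore problem of finding amenable monsters, \cite[Problem~1.2]{Sap}.

We answer the problem in the negative, for every prime. We begin with two applications and then state the general result behind them.

\paragraph{Frobenius complements.} Neither of the two restrictions above survives for amenable groups.

\begin{thm}\label{th:frobenius}
Let $P$ be a non-trivial finite group. There exists a finitely generated, residually finite, amenable group $A$, satisfying no non-trivial law, on which $P$ acts fixed-point-freely. If $|P|$ is odd, then $A$ can be chosen to be a torsion group.
\end{thm}

For $P=\Z/p$, the group $A\rtimes P$ is amenable, is not virtually solvable, and has an element whose centraliser has order $p$.

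\begin{rem}
The parity condition is necessary: V.~P.~Shunkov proved that a torsion group containing an involution with finite centraliser is locally finite, \cite{Shu}. If amenability is dropped, then finite centralisers are common among torsion groups, as Tarski monsters show, \cite{Ols}. The closest result that we know is due to C.~F.~Miller and V.~N.~Obraztsov and is reported in \cite{Shm}. It provides infinite, finitely generated, residually finite torsion groups with a fixed-point-free automorphism of any odd prime order. The new point in Theorem~\ref{th:frobenius} is amenability.
\end{rem}

\paragraph{Infinite abelian subgroups.} Suppose that an infinite amenable group has no infinite abelian subgroup. Then it is a torsion group with no infinite locally finite subgroup, \cite{HK}. Hence it has a finite subgroup $Z$ that is maximal among those with infinite normaliser $N(Z)$. In the infinite amenable group $N(Z)/Z$, every non-trivial element has finite centraliser. Our second application achieves this on a ball of any prescribed radius.

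\begin{thm}\label{th:ball}
For every $r\ge1$, there exists an infinite, two-generated, residually finite, amenable torsion group in which every non-empty reduced word of length at most $r$ represents an element whose centraliser has prime order.
\end{thm}

\begin{rem}
We do not settle Bergelson's question. Our construction creates new finite subgroups at each step, and we do not control their centralisers.
\end{rem}

\paragraph{Main results.} A group is \emph{cubulated} if it acts properly and cocompactly on a CAT(0) cube complex. Images in a quotient are denoted by a bar.

\begin{df}
Let $E$ be a subset of a group $G$. A quotient $\bar G$ of $G$ \emph{preserves} $E$ if, for all $f,f'\in E$, every element of $\bar G$ conjugating $\bar f$ to $\bar f'$ is the image of an element of $G$ conjugating $f$ to $f'$.
\end{df}

In this case, the centraliser of $\bar f$ is the image of the centraliser of $f$.

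\begin{thm}\label{th:main}
Let $G$ be a non-elementary cubulated hyperbolic group. Let $E\subset G$ be a non-empty finite set of elements of prime order with finite centralisers. Let $N$ be a finite index normal subgroup of $G$. There exists a quotient $\bar G$ of $G$, with kernel contained in $N$, such that:
\begin{enumerate}[label=(\roman*)]
\item $\bar G$ is amenable, is residually finite and satisfies no non-trivial law.
\item $\bar G$ preserves $E$.
\item If $E$ contains no involution, then $\bar G$ is a torsion group.
\end{enumerate}
\end{thm}

The group $\bar G$ is a direct limit of hyperbolic groups, as are the elementary amenable groups of A.~Yu.~Ol'shanskii, D.~Osin and M.~Sapir, \cite{OOS}. At each step we find a quasi-convex subgroup $W$ such that $G/W$ contains a good Følner set. We then make $W$ finite by the iterated Dehn filling of I.~Agol, D.~Groves and J.~Manning, \cite{AGM09,Agol}. Large quasi-convex subgroups of special groups were constructed, for another purpose, by J.~Li and D.~Wise, \cite{LW}. The difficulty here is that filling enlarges the centraliser of $f$ when $f$ normalises the subgroup being filled. We therefore need the following condition.

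\begin{df}
A subgroup $W\le G$ is \emph{transverse} to $E$ if $\bigcap_{j\in\Z}f^jgWg^{-1}f^{-j}$ is finite for every $f\in E$ and every $g\in G$.
\end{df}

Given a finite generating set $S$ of $G$, a non-empty finite subset $\Phi$ of a $G$-set is \emph{$\eta$-Følner} if $\sum_{s\in S}|\Phi\smallsetminus s\Phi|\le\eta|\Phi|$.

\begin{thm}\label{th:transverse}
Let $G$ and $E$ be as in Theorem~\ref{th:main}. For every $\eta>0$, there exists a quasi-convex subgroup $W$, transverse to $E$, such that $G/W$ contains an $\eta$-Følner set.
\end{thm}

The two requirements pull in opposite directions, since a finite power of a Følner set is still Følner. We reconcile them with the idea that F.~Behrend used to avoid arithmetic progressions, \cite{Beh}. A thin spherical shell in a lattice of high dimension is almost invariant under unit translations, yet it contains no large regular polygon together with its centre. These shells are finite analogues of the level sets of the Radon--Nikodym derivative of a non-singular Gaussian action, \cite{AIM}.

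\paragraph{Outline of the paper.} Section~\ref{sec:prelim} collects the facts that we quote. Section~\ref{sec:families} introduces families of convex sets and shows how they produce Følner sets. Section~\ref{sec:trees} treats groups acting on trees and contains the shell construction. Section~\ref{sec:finding} passes from trees to cube complexes and proves Theorem~\ref{th:transverse}. Section~\ref{sec:filling} controls centralisers under Dehn filling. The remaining theorems are proved in Section~\ref{sec:quotients}.

\section{Hyperbolic and cubical geometry}\label{sec:prelim}

We fix some notation and state the known results used in Sections~\ref{sec:families} to \ref{sec:finding}. The results on Dehn filling are stated in Section~\ref{sec:filling}.

\paragraph{Graphs.} Graphs are connected and are identified with their vertex sets. We write $d$ for the distance, $B(x,r)$ for closed balls and $Y^{+r}$ for the $r$-neighbourhood of $Y$. A set is \emph{convex} if it contains every geodesic between two of its points. For an automorphism $f$, we put
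$$\Fix(f,c)=\{x: d(x,fx)\le c\}.$$

\begin{lem}\label{lem:fix}
For every $\delta\ge0$, there exists $c_0\ge0$ with the following property. Let $f$ be an automorphism of finite order of a $\delta$-hyperbolic graph $X$.
\begin{enumerate}[label=(\arabic*)]
\item A middle vertex of any geodesic $[x,fx]$ lies in $\Fix(f,c_0)$.
\item A geodesic with endpoints in $\Fix(f,c)$ lies in $\Fix(f,3c+4\delta)$.
\item Let $G$ act properly on $X$, with finitely many orbits on an invariant subset $X_0$. If $f\in G$ has finite centraliser, then $\Fix(f,c)\cap X_0$ is finite for every $c$.
\end{enumerate}
\end{lem}

\begin{proof}
These facts are standard. Some vertex $w$ is moved by $f$ a distance bounded in terms of $\delta$, \cite[III.$\Gamma$.3.3]{BH}, and (1) follows from the thinness of the triangle $w,x,fx$. Item (2) follows from the thinness of quadrilaterals. For (3), fix $x\in X_0$. If $gx\in\Fix(f,c)$, then $g^{-1}fg$ lies in a finite set, so $g$ lies in finitely many cosets of the centraliser.
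\end{proof}

\paragraph{Separability.} Let $G$ be finitely generated and residually finite. For $Z\subset G$, we denote by $\cl(Z)$ its closure in the profinite completion $\widehat G$. We call $Z$ \emph{closed} if $\cl(Z)\cap G=Z$.

A statement holds \emph{for deep $N$} if it holds for every finite index normal subgroup $N$ contained in some fixed finite index subgroup. Finitely many such statements hold simultaneously. A deep $N$ avoids any given closed set not containing $1$. If $G$ acts properly and cocompactly on a graph and $r$ is given, then no non-trivial element of a deep $N$ moves a vertex by at most $r$.

\begin{thm}\label{th:special}
A hyperbolic group is cubulated if and only if it is virtually compact special, \cite{Agol}, \cite[Lemma~7.14]{Wise}. Such a group $G$ is residually finite and virtually torsion-free, and the following subsets of $G$ are closed:
\begin{enumerate}[label=(\arabic*)]
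\item every quasi-convex subgroup, \cite{HW};
\item every product $gH_1\cdots H_n$, where $g\in G$ and the $H_l$ are quasi-convex subgroups, \cite{Min};
\item every conjugacy class, \cite{MZ}.
\end{enumerate}
\end{thm}

\paragraph{Cube complexes.} We work with the $1$-skeleton of a CAT(0) cube complex. Half-spaces and carriers of hyperplanes are convex. We always subdivide once, so that no automorphism swaps the two sides of a hyperplane. Every automorphism then fixes a vertex or translates along a bi-infinite geodesic, called an \emph{axis}, \cite{Hag}.

A set $\cH$ of pairwise disjoint hyperplanes of $X$ has a \emph{dual tree} $T$, with a natural surjection $q\colon X\to T$. The distance $d(qx,qy)$ counts the hyperplanes of $\cH$ separating $x$ from $y$, and preimages of subtrees are convex.

We also use two classical facts. In a hyperbolic group, finite intersections of quasi-convex subgroups are quasi-convex. If a group acts on a tree without inversions and is generated by vertex stabilisers, then the quotient graph is a tree, \cite[I.5.4]{Serre}.

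\section{Families of convex sets}\label{sec:families}

Throughout this section, $H$ is a group acting on a graph $X$. We encode an almost invariant finite set geometrically, so that we can keep track of its stabilisers.

\begin{df}[Family]
An \emph{$H$-prefamily} is a collection $\cY=(Y_i)_{i\in I}$ of possibly empty subsets of $X$, indexed by an $H$-set $I$, satisfying:
\begin{enumerate}[label=(F\arabic*)]
\item $Y_{hi}=hY_i$ for all $h\in H$ and $i\in I$.
\item For every vertex $x$, the set $I(x)=\{i\in I: x\in Y_i\}$ is finite and non-empty.
\end{enumerate}
It is an \emph{$H$-family} if every $Y_i$ is convex. Its \emph{defect} is the supremum of $|I(x)\smallsetminus I(x')|/|I(x)|$ over all ordered pairs of adjacent vertices.
\end{df}

The \emph{trivial family} has the single member $X$, and its defect is $0$. We need three operations.

\paragraph{Components.} Given a prefamily, consider the connected components $C$ of its members $Y_i$, indexed by the pairs $(i,C)$. They form a prefamily with the same defect. If $X$ is a tree, this is a family.

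\paragraph{Meets.} The \emph{meet} of two $H$-families $(Y_i)_{i\in I}$ and $(Y'_j)_{j\in J}$ is the $H$-family $(Y_i\cap Y'_j)$, indexed by $I\times J$. The set attached to $x$ is $I(x)\times J(x)$, so the defect is at most the sum of the two defects.

\paragraph{Coinduction.} Suppose that $H$ has finite index in a group $G$ acting on $X$, and let $(Y_i)_{i\in I}$ be an $H$-family. Let $I'$ be the set of maps $\phi\colon G\to I$ with $\phi(hg)=h\phi(g)$ for all $h\in H$. It is a $G$-set, via $(a\phi)(g)=\phi(ga)$. Put
$$Y_\phi=\bigcap_{g\in G}g^{-1}Y_{\phi(g)}.$$
Then $Y_{a\phi}=aY_\phi$. The set $I'(x)$ is the product of the sets $I(gx)$, where $g$ runs over representatives of $H\backslash G$. Hence we obtain a $G$-family, and the defect is multiplied by at most $[G:H]$. Note that $\phi\mapsto\phi(1)$ is $H$-equivariant and that $Y_\phi\subset Y_{\phi(1)}$.

\begin{prop}\label{prop:criterion}
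Let $G$ be a hyperbolic group acting properly and cocompactly on a locally finite graph $X$, and let $(Y_i)_{i\in I}$ be a $G$-family.
\begin{enumerate}[label=(\roman*)]
\item If $Y_i\ne\varnothing$, then $\Stab(i)$ is quasi-convex.
\item For every $\eta>0$, there exists $\varepsilon>0$, independent of the family, with the following property. If the defect is at most $\varepsilon$, then $G/\Stab(i)$ contains an $\eta$-Følner set for some $i$ with $Y_i\neq\varnothing$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) By (F2), there are finitely many $G$-orbits of pairs $(x,i)$ with $x\in Y_i$. So $\Stab(i)$ acts cocompactly on the convex set $Y_i$.

(ii) Fix a vertex $o$, and let $n=\max_{s\in S}d(o,so)$. Adjacent vertices satisfy $|I(x')|\le|I(x)|/(1-\varepsilon)$. Following a geodesic from $o$ to $so$, we get
$$|I(o)\smallsetminus sI(o)|=|I(o)\smallsetminus I(so)|\le n\varepsilon(1-\varepsilon)^{-n}|I(o)|.$$
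Thus $I(o)$ is $\eta$-Følner if $\varepsilon$ is small. The same then holds for its intersection with some $G$-orbit.
\end{proof}

\section{Families on trees}\label{sec:trees}

\begin{conv}
The following data are fixed in this section.
\begin{itemize}[label=$\blacktriangleright$]
\item A group $V$ acting cocompactly on a locally finite tree $T$ with at least one edge. The action has no inversions and has trivial edge stabilisers.
\item A subgroup $P=\langle f\rangle\le V$ of prime order $p$, and its unique fixed vertex $v$.
\end{itemize}
\end{conv}

Vertex stabilisers are finite, so $V$ is virtually free. Let $\cY$ be a family for some subgroup of $V$. Its \emph{symmetric part} is
$$\Sigma(\cY)=\{x\in T: \text{the orbit $Px$ lies in a single member of $\cY$}\}.$$
Since $f$ fixes no edge, every geodesic $[x,fx]$ passes through $v$. Consequently,
\begin{equation}\label{eq:star}
Px\subset Y_i\quad\Longrightarrow\quad P[v,x]\subset Y_i.
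\end{equation}
The symmetric part can only shrink under meets and coinduction. Our aim is the following statement.

\begin{prop}\label{prop:tree}
For every $\varepsilon>0$, there exists a $V$-family $\cY$ of defect at most $\varepsilon$ such that $\Sigma(\cY)$ is finite. For this family, $\bigcap_{u\in P}\Stab(ui)$ is finite whenever $Y_i\ne\varnothing$.
\end{prop}

We first show that the growth rate of the symmetric part can be reduced by a definite factor at an arbitrarily small cost in defect. Once the rate is small, a sparse percolation makes the symmetric part finite.

\subsection{Spherical shells}

Let $N$ be a torsion-free finite index normal subgroup of $V$, and put $H=NP$. Let $\theta\colon H\to\Z/p$ be the homomorphism with kernel $N$ and $\theta(f)=1$. Let $K$ be the subgroup generated by the vertex stabilisers of $H$. Then $\bar T=K\backslash T$ is a tree, and $H/K$ acts on it freely and cocompactly. The \emph{level} of $x\in T$ is
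$$\ell_N(x)=d_{\bar T}(\bar v,\bar x).$$

\begin{lem}\label{lem:shell}
For every $\varepsilon>0$, there exists an $H$-family of defect at most $\varepsilon$ such that $\ell_N$ is bounded on its symmetric part.
\end{lem}

\begin{proof}
Let $\zeta$ be a primitive $p$-th root of unity. We give the lattice $\Z[\zeta]$ the Euclidean norm
$$\|a\|^2=\frac1{p-1}\sum_\sigma|\sigma(a)|^2,$$
where $\sigma$ runs over the complex embeddings. Multiplication by $\zeta$ is an isometry. We have $\|1\|=1$, and $\|a\|\ge1$ for $a\ne0$ by the inequality of arithmetic and geometric means.

Let $m(\tau)$ be the mean of $\|a\|$ for the probability measure on $\Z[\zeta]$ proportional to $\exp(-\|a\|^2/\tau)$. Comparison with a Gaussian integral gives $m(\tau)=O(\sqrt\tau)$ as $\tau\to\infty$. We fix an integer $\tau\geq 1$ such that
$$2\,(2m(\tau)+1)/\tau\le\varepsilon.$$

\emph{An equivariant map to a lattice.} The free group $H/K$ is residually finite. Hence it has a finite index normal subgroup such that the corresponding finite quotient graph $\Theta$ of $\bar T$ has no cycle of length at most $\tau$. Let $\Lambda$ be the group of $1$-chains of $\Theta$ with coefficients in $\Z[\zeta]$. We view it as an orthogonal sum of copies of $\Z[\zeta]$. An element $h\in H$ acts on $\Lambda$ by the linear isometry $\zeta^{\theta(h)}h_*$, where $h_*$ comes from the action on $\Theta$. Since $f\in K$, it acts as the scalar $\zeta$.

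Choose one oriented edge $e$ in each $H$-orbit of edges of $T$, and let $c(e)\in\Lambda$ be its image in $\Theta$. As $H$ acts freely on edges, $c$ extends uniquely to an $H$-equivariant map on oriented edges that changes sign under reversal. Let $b(x)$ be the sum of $c$ along $[v,x]$. Then $b(hx)=b(hv)+hb(x)$. In other words, $b$ is equivariant for the affine action $h*z=b(hv)+hz$ on $\Lambda$. In particular,
$$b(fx)=\zeta b(x).$$
Modulo $1-\zeta$, the chain $b(x)$ is the image in $\Theta$ of the geodesic $[\bar v,\bar x]$, with coefficients in $\Z/p$. If this geodesic has length $\tau$, then it embeds in $\Theta$, so $b(x)$ has at least $\tau$ non-zero coordinates. Therefore,
\begin{equation}\label{eq:norm}
\ell_N(x)=\tau\quad\Longrightarrow\quad\|b(x)\|^2\ge\tau.
\end{equation}

\emph{An almost invariant shell.} Put $u(w)=\|w\|^2/\tau$. For $a\in\R$, consider the finite set
$$A_a=\{w\in\Lambda: a\le u(w)<a+1\}.$$
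Fix one of the vectors $\xi=c(e)$, and put $\partial A_a=\{w\in A_a: w+\xi\notin A_a\}$. For a given $w$, the set of $a$ such that $w\in\partial A_a$ has measure at most $|u(w+\xi)-u(w)|$, and it is contained in $(u(w)-1,u(w)]$. Thus
\begin{align*}
\int_\R|A_a|\exp(-a)\,da&=(\exp(1)-1)\sum_{w}\exp(-u(w)),\\
\int_\R|\partial A_a|\exp(-a)\,da&\le\exp(1)\sum_{w}\exp(-u(w))\,\frac{2|\langle w,\xi\rangle|+1}{\tau}.
\end{align*}
The weight $\exp(-u(w))$ is a product over the coordinates, and the unit vector $\xi$ has a single non-zero coordinate. So the mean of $|\langle w,\xi\rangle|$ is at most $m(\tau)$, whatever the rank of $\Lambda$. By the choice of $\tau$, there exists $a$ such that $A=A_a$ is non-empty and $|\partial A_a|\le\varepsilon|A|$. All the vectors $c(e)$ are equivalent under linear isometries of $\Lambda$, so the same estimate holds for each of them.

\emph{The family.} For $z\in\Lambda$, put
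$$Y_z=\{x\in T: b(x)-z\in A\}.$$
This is an $H$-prefamily for the affine action on $\Lambda$. We have $I(x)=b(x)-A$, so its defect is at most $\varepsilon$. Let $\cY$ be the family of its components.

Let $x\in\Sigma(\cY)$ and $y\in[v,x]$. By \eqref{eq:star}, some $Y_z$ contains both $v$ and $Py$. Since $\sum_j\zeta^j=0$, we have
$$\frac1p\sum_{j=0}^{p-1}\|\zeta^jb(y)-z\|^2=\|b(y)\|^2+\|z\|^2.$$
The left-hand side and $\|z\|^2$ both belong to $[a\tau,(a+1)\tau)$. Hence $\|b(y)\|^2<\tau$. By \eqref{eq:norm}, no vertex of $[v,x]$ has level $\tau$. We conclude that $\ell_N(x)<\tau$.
\end{proof}

\subsection{Reducing the growth rate}

For $Z\subset T$, consider the largest number of geodesics of length $n$ that lie in $Z$ and share their initial vertex. Let $a_n(Z)$ be the maximum of this number and $1$. This sequence is submultiplicative, so we may define
$$\omega(Z)=\lim_{n\to\infty}\frac1n\log a_n(Z).$$

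\begin{lem}\label{lem:halving}
Suppose that $\omega(Z)<\alpha$. For deep $N$, and for every $R\ge0$,
$$\omega\big(Z\cap\{\ell_N\le R\}\big)<3\alpha/4.$$
\end{lem}

\begin{proof}
Choose $C\geq 1$ such that $a_n(Z)\le C\exp(\alpha n)$ for all $n$. Let $L$ be a large integer. Assume that $N$ is torsion-free and that none of its non-trivial elements moves a vertex by at most $2L$.

Call a vertex \emph{singular} if its stabiliser in $H=NP$ is non-trivial. Such a stabiliser has order $p$, and it has a generator in $Nf$. Distinct singular vertices $x_1,x_2$ give distinct generators $f_1,f_2$. The non-trivial element $f_1f_2^{-1}\in N$ moves $x_2$ by at most $2d(x_1,x_2)$. Hence singular vertices are more than $L$ apart. The projection $T\to\bar T$ is injective on the edges at a non-singular vertex, and it is at most $p$-to-one on the edges at a singular vertex.

Take a geodesic of length $n$ in $Z\cap\{\ell_N\le R\}$ with a given initial vertex. Cut it at its singular vertices. Allowing empty pieces, we obtain $m=\lfloor n/L\rfloor+2$ pieces. Each piece projects to a geodesic of $\bar T$. It therefore consists of a descending part, where the level decreases at each step, followed by an ascending part.

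There are at most $\binom{n+2m}{2m}$ choices for the lengths of the parts. Given its length and its initial vertex, a descending part can be chosen in at most $p$ ways. An ascending part of length $t$ can be chosen in at most $C\exp(\alpha t)$ ways. The level stays in $[0,R]$, so the ascending parts have total length at most $(n+R)/2$. The number of geodesics is thus at most
$$\binom{n+2m}{2m}(pC)^m\exp\big(\alpha(n+R)/2\big).$$
The exponential rate of this bound does not depend on $R$, and it tends to $\alpha/2$ as $L\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tree}]
Fix an integer $k\ge2$ with $4/k\le\varepsilon$. Suppose that $\cY$ is a $V$-family with $\omega(\Sigma(\cY))<\alpha$. Choose $N$ by Lemma~\ref{lem:halving} for $Z=\Sigma(\cY)$. Then take a family given by Lemma~\ref{lem:shell}, coinduce it to $V$, and form its meet with $\cY$. The new symmetric part has growth rate less than $3\alpha/4$. The increase in defect can be made as small as we wish, because the defect in Lemma~\ref{lem:shell} is chosen after $N$.

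Start with the trivial family and repeat this finitely many times. We obtain a $V$-family $\cY_1$ of defect at most $1/k$ such that $Z=\Sigma(\cY_1)$ satisfies $\omega(Z)<1/k$. Choose $R\geq1$ such that
$$|\Stab_V(v)|\,a_R(Z)\,(1-1/k)^R\le1/k.$$
Let $N$ be deep enough that the edges of any geodesic of length $R$ lie in distinct $N$-orbits. Let $\Omega$ be the finite $V$-set of $N$-invariant labellings of the edges of $T$ by $\{1,\dots,k\}$, with the uniform probability measure.

Given $\sigma\in\Omega$, call $g\in V$ \emph{bad} if $gZ$ contains a geodesic of length $R$ that starts at $gv$ and avoids the label $1$. This happens with probability at most $a_R(Z)(1-1/k)^R$. Delete all the edges with label $1$. For each bad $g$, delete also all the edges at $gv$. A given edge is deleted with probability at most $3/k$. So the components $C$ of the remaining forests, indexed by the pairs $(\sigma,C)$, form a $V$-family $\cY_2$ of defect at most $3/k$.

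Let $\cY$ be the meet of $\cY_1$ and $\cY_2$. Its defect is at most $\varepsilon$. If $x\in\Sigma(\cY)$, then \eqref{eq:star} shows that $[v,x]$ lies in $Z$ and survives the deletion for some $\sigma$. If we had $d(v,x)\ge R$, then the identity would be bad for $\sigma$, and all the edges at $v$ would have been deleted. Hence $\Sigma(\cY)\subset B(v,R)$.

Finally, suppose that $Y_i\ne\varnothing$ and that $\bigcap_{u\in P}\Stab(ui)$ is infinite. This subgroup contains an element of infinite order. Its axis lies in every subtree $uY_i$, and thus in $\Sigma(\cY)$. This is impossible.
\end{proof}

\section{Finding a transverse subgroup}\label{sec:finding}

\begin{conv}
The following data are fixed in this section.
\begin{itemize}[label=$\blacktriangleright$]
\item A hyperbolic group $G$ acting properly and cocompactly on a subdivided CAT(0) cube complex $X$, whose $1$-skeleton is $\delta$-hyperbolic.
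\item An element $f\in G$ of prime order $p$ with finite centraliser, and $P=\langle f\rangle$.
\end{itemize}
\end{conv}

For a $G$-family $(Y_i)_{i\in I}$, we put $M_i=\bigcap_{u\in P}\Stab(ui)$. Theorem~\ref{th:transverse} will follow from the next statement.

\begin{prop}\label{prop:cubical}
For every $\varepsilon>0$, there exists a $G$-family on $X$ of defect at most $\varepsilon$ such that $M_i$ is finite whenever $Y_i\ne\varnothing$.
\end{prop}

\subsection{Colouring the hyperplanes}

In order to use Proposition~\ref{prop:tree}, we need actions on trees of a finite index subgroup \emph{containing $f$}. A hyperplane may cross its image under $f$, so some hyperplanes have to be discarded.

\begin{lem}\label{lem:colour}
There exist a torsion-free finite index normal subgroup $N_0$ of $G$ and an $N_0P$-invariant set $\cH$ of hyperplanes such that:
\begin{enumerate}[label=(\roman*)]
\item If $\hh\in\cH$, $h\in N_0P$ and $h\hh\cap\hh\ne\varnothing$, then $h\in N_0$ and $h\hh=\hh$.
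\item Every sufficiently long geodesic crosses a hyperplane of $\cH$.
\end{enumerate}
\end{lem}

\begin{proof}
For a hyperplane $\hh$, put $A(\hh)=\{g\in G: g\hh\cap\hh\ne\varnothing\}$. This is a finite union of double cosets of the quasi-convex subgroup $\Stab(\hh)$, and each of them is closed. We first show that
\begin{equation}\label{eq:closure}
\cl(A(\hh_1))\cap\cl(A(\hh_2))=\cl\big(A(\hh_1)\cap A(\hh_2)\big).
\end{equation}
Let $\varphi$ belong to the left-hand side, and let $N$ be a finite index normal subgroup. Put $S_l=\Stab(\hh_l)\cap N$ for $l=1,2$. Then $\varphi$ lies in the closure of some double coset $B_l=S_la_lS_l\subset A(\hh_l)$. So $1\in\cl(B_1B_2^{-1})$. By Theorem~\ref{th:special}~(2), the sets $B_1$ and $B_2$ have a common element. This element has the same image as $\varphi$ in $G/N$, which proves \eqref{eq:closure}.

A deep $N$ is torsion-free and satisfies $N\cap A(\hh)\subset\Stab(\hh)$ for every $\hh$. Call $\hh$ \emph{$N$-bad} if $A(\hh)$ meets $Nf^j$ for some $j$ with $0<j<p$. The hyperplanes that are not $N$-bad form an $NP$-invariant set satisfying (i). We assume that (ii) fails for every such $N$ and look for a contradiction.

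Let $(N_n)$ be a decreasing cofinal sequence of these subgroups. For each $n$, take a geodesic of length $n$ crossing only $N_n$-bad hyperplanes. Translate it by some $g_n\in G$ so that it starts in a fixed finite set. Along a subsequence, the translates converge to a ray $\gamma$, and $g_nfg_n^{-1}$ converges to some $\psi\in\widehat G$. Each hyperplane $\hh$ crossed by $\gamma$ satisfies $\psi^j\in\cl(A(\hh))$ for some $j$ with $0<j<p$. Hence there exist such a power $\varphi=\psi^j$ and an infinite set $\mathcal B$ of hyperplanes crossed by $\gamma$ with
$$\varphi\in\cl(A(\hh))\quad\text{for every }\hh\in\mathcal B.$$

We claim that $\varphi\in G$. Let $m$ bound the number of hyperplanes whose carrier meets a ball of radius $4\delta$. Choose a vertex $z$ of $\gamma$ that comes after more than $2m$ hyperplanes of $\mathcal B$. Let $\mathcal N$ be the set of hyperplanes whose carrier meets $B(z,4\delta)$, and put
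$$C(\hh)=\{g\in G: g\hh\in\mathcal N\}.$$
For a fixed $\mathfrak n\in\mathcal N$, the non-empty sets $\{g: g\hh=\mathfrak n\}$ are distinct cosets of the closed subgroup $\Stab(\mathfrak n)$, so their closures are disjoint. Thus $\varphi\in\cl(C(\hh))$ for at most $m$ hyperplanes $\hh$. We can therefore choose $\hh_1,\hh_2\in\mathcal B\smallsetminus\mathcal N$, crossed before and after $z$ respectively, such that
$$\varphi\notin\cl\big(C(\hh_1)\cup C(\hh_2)\big).$$

Let $x_l$ be a vertex of $\gamma$ in the carrier of $\hh_l$, with $z\in[x_1,x_2]$. Let $g\in A(\hh_1)\cap A(\hh_2)$ lie outside $C(\hh_1)\cup C(\hh_2)$. Choose a vertex $y_l$ common to the carriers of $\hh_l$ and $g\hh_l$. Consider the geodesic hexagon
$$x_1,\ y_1,\ gx_1,\ gx_2,\ y_2,\ x_2.$$
The vertex $z$ is $4\delta$-close to a side other than $[x_1,x_2]$. Four of these five sides lie in the carriers of $\hh_1,g\hh_1,g\hh_2,\hh_2$, none of which belongs to $\mathcal N$. So $z$ is $4\delta$-close to $g[x_1,x_2]$. This leaves finitely many possibilities for $g$. By \eqref{eq:closure}, the element $\varphi$ lies in the closure of this finite set. The claim follows.

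Now $\varphi$ is conjugate to $f^j$ in $G$, by Theorem~\ref{th:special}~(3). So $\Fix(\varphi,c_0)$ is finite. For $\hh\in\mathcal B$, we have $\varphi\in A(\hh)$, so the carrier of $\hh$ contains a pair of vertices $y,\varphi y$. By convexity and Lemma~\ref{lem:fix}~(1), it meets $\Fix(\varphi,c_0)$. This cannot happen for infinitely many hyperplanes.
\end{proof}

We fix $N_0$ and $\cH$ as in the lemma. Let $\cH_1,\dots,\cH_D$ be the $N_0P$-orbits in $\cH$. Each $\cH_a$ consists of pairwise disjoint hyperplanes, so it has a dual tree $q_a\colon X\to T_a$. The \emph{support} of a non-trivial element $g\in N_0$ is
$$\supp(g)=\{a: g\text{ fixes no vertex of }T_a\}.$$
Equivalently, $a\in\supp(g)$ if an axis of $g$ crosses a hyperplane of $\cH_a$. The support is non-empty by Lemma~\ref{lem:colour}~(ii), and it is the same for all non-zero powers of $g$.

\subsection{Enlarging the supports}

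Let $N\le N_0$ be a finite index normal subgroup of $G$. We denote by $K_a(N)$ the subgroup generated by the stabilisers in $N$ of the vertices of $T_a$. It is contained in $N$ and normal in $N_0P$. The group $V_a=NP/K_a(N)$ acts cocompactly and without inversions on the tree $T'_a=K_a(N)\backslash T_a$.

The vertex stabilisers of this action have order $1$ or $p$. The edge stabilisers are trivial, by Lemma~\ref{lem:colour}~(i). Hence $T'_a$ is locally finite. Moreover $P$ embeds in $V_a$, so Proposition~\ref{prop:tree} applies.

\begin{lem}\label{lem:support}
Let $k\ge1$. Let $M\le N_0$ be a quasi-convex subgroup whose non-trivial elements have supports of size at least $k$. For deep $N$, the non-trivial elements of $M\cap K_1(N)\cap\dots\cap K_D(N)$ have supports of size at least $k+1$.
\end{lem}

\begin{proof}
Let $g\in M$ have support $J$, with $|J|=k$. Its axis lies in a fibre $C$ of the map $(q_b)_{b\notin J}$, and $g$ preserves $C$. Since $M$ is quasi-convex, we can conjugate $g$ in $M$ so that the axis meets a fixed ball. This leaves finitely many pairs $(J,C)$. Fix one of them, choose $a\in J$, and put $L=M\cap\Stab(C)$. As $M$ normalises $K_a(N)$, it is enough to prove that $L\cap K_a(N)$ is trivial for deep $N$.

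The fibres are convex and form an $N_0$-invariant partition of $X$. So $\Stab_{N_0}(C)$ is quasi-convex, and $L$ is finitely generated. The support of a non-trivial element of $L$ is contained in $J$, and therefore equals $J$. Hence $L$ acts freely on $T_a$. It acts cocompactly on some subtree $T_L$, which is then locally finite.

There are finitely many $L$-orbits of pairs $(e,e')$ of distinct adjacent edges of $T_L$. For each pair, the set of elements of $N_0$ sending $e$ to $e'$ is closed and does not contain $1$. So a deep $N$ identifies no such pair. The map of trees $T_L\to T'_a$ is then locally injective, and hence injective. It follows that $L\cap K_a(N)$ fixes $T_L$ pointwise, so it is trivial.
\end{proof}

\begin{lem}\label{lem:finitely}
In a $G$-family on $X$, only finitely many indices $i$ have $Y_i\ne\varnothing$ and $M_i$ infinite.
\end{lem}

\begin{proof}
Let $y\in Y_i$, and let $g\in M_i$ have infinite order. Since $f$ normalises $M_i$, the vertices $y_n=g^ny$ and $y'_n=fg^nf^{-1}y$ belong to $Y_i$. The distance $d(fy_n,y'_n)$ does not depend on $n$. A middle vertex of $[y_n,fy_n]$ lies in the finite set $\Fix(f,c_0)$. For large $n$, it is far from $[fy_n,y'_n]$, so it is $\delta$-close to $[y_n,y'_n]\subset Y_i$. Thus $Y_i$ meets a finite set that does not depend on $i$, and (F2) applies.
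\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cubical}]
We prove the following by induction on $k\geq1$. There exist $G$-families of arbitrarily small defect such that, whenever $Y_i\ne\varnothing$, the non-trivial elements of $M_i\cap N_0$ have supports of size at least $k$. The trivial family settles the case $k=1$. The case $k=D+1$ is the proposition.

Let $\cY=(Y_i)_{i\in I}$ be such a family for $k$. By Lemma~\ref{lem:finitely}, its non-empty members give finitely many non-trivial subgroups $M_i\cap N_0$. They are quasi-convex, by Proposition~\ref{prop:criterion}~(i). Choose $N$ so that Lemma~\ref{lem:support} holds for all of them, and put $H=NP$.

For each $a$, take a $V_a$-family on $T'_a$ of defect at most $\varepsilon'$, as in Proposition~\ref{prop:tree}. Pull its members back along $X\to T_a\to T'_a$. We obtain an $H$-prefamily of defect at most $\varepsilon'$. Its components are preimages of subtrees of $T_a$, so they form an $H$-family $\cY_a$. If $j$ is an index of $\cY_a$, then $\bigcap_{u\in P}\Stab_H(uj)$ has finite image in $V_a$.

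Form the meet of $\cY_1,\dots,\cY_D$, coinduce it to $G$, and take the meet with $\cY$. The defect exceeds that of $\cY$ by at most $D[G:H]\varepsilon'$, which can be made arbitrarily small.

Let $(i,\phi)$ index a non-empty member, and let $g\in M_{(i,\phi)}\cap N_0$ be non-trivial. Then $g\in M_i$. A positive power of $g$ lies in $N$, and this power fixes $u\phi(1)$ for every $u\in P$. Hence a further positive power lies in every $K_a(N)$. By Lemma~\ref{lem:support}, we have $|\supp(g)|\ge k+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:transverse}]
Apply Proposition~\ref{prop:cubical} to each $f\in E$, with a small defect, and take the meet of the resulting families. Proposition~\ref{prop:criterion} gives a quasi-convex subgroup $W=\Stab(i)$ such that $G/W$ contains an $\eta$-Følner set. Every conjugate of $W$ is the stabiliser of an index with non-empty member. So $W$ is transverse to $E$.
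\end{proof}

\section{Filling a transverse subgroup}\label{sec:filling}

\begin{conv}
The following data are fixed in this section.
\begin{itemize}[label=$\blacktriangleright$]
\item A non-elementary cubulated hyperbolic group $G$.
\item A non-empty finite set $E$ of elements of prime order with finite centralisers.
\item A quasi-convex subgroup $W$ transverse to $E$.
\end{itemize}
\end{conv}

\begin{prop}\label{prop:filling}
Every finite index subgroup of $G$ contains a normal subgroup $K$ of $G$ such that $\bar G=G/K$ is non-elementary, cubulated and hyperbolic, $\bar G$ preserves $E$, and $\bar W$ is finite.
\end{prop}

The \emph{height} of $W$ is the largest number of distinct cosets $g_lW$ for which $\bigcap_l g_lWg_l^{-1}$ is infinite. It is finite, \cite{GMRS}, and it vanishes exactly when $W$ is finite. We argue by induction on the height, so we assume that $W$ is infinite. Transversality forces $W$ to have infinite index.

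Given subgroups $Q_1,\dots,Q_m$ of $G$, the \emph{cusped space} $\cX$ is obtained from a Cayley graph of $G$ by attaching a combinatorial horoball to each coset $gQ_l$, \cite{GM}. It is a locally finite graph with a proper action of $G$. The \emph{depth} of a vertex is its distance to $G\subset\cX$. There are finitely many orbits of vertices of each depth. A vertex of depth greater than $c$ lies in a unique horoball, which contains its $c$-neighbourhood. We write $U$ for the union of $W$ and of the horoballs whose stabilisers meet $W$ in an infinite subgroup.

\begin{thm}\label{th:AGM}
There exist infinite quasi-convex subgroups $Q_1,\dots,Q_m$ of infinite index, relative to which $G$ is hyperbolic, with the following properties.
\begin{enumerate}[label=(\arabic*)]
\item Each $Q_l$ has a finite index subgroup contained in a conjugate of $W$. If $Q$ is conjugate to some $Q_l$, then $Q\cap W$ is finite or has finite index in $Q$. The second case occurs for finitely many $W$-conjugacy classes of such $Q$. The set $U$ is quasi-convex in $\cX$.
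\item There exist $\delta\ge0$ and a finite set $B\subset G\smallsetminus\{1\}$ with the following property. Let $N_l$ be finite index normal subgroups of $Q_l$ avoiding $B$. Assume that $gN_lg^{-1}\le W$ whenever $gQ_lg^{-1}\cap W$ is infinite. Let $K$ be the normal closure of the $N_l$ in $G$. Then $\cX$ and $K\backslash\cX$ are $\delta$-hyperbolic, $G/K$ is hyperbolic, and the image of $W$ is quasi-convex of strictly smaller height.
\item There exist finite index subgroups $\dot Q_l\le Q_l$ such that $G/K$ is virtually compact special if, in addition, $N_l\le\dot Q_l$ for every $l$.
\end{enumerate}
\end{thm}

Items (1) and (2) are proved in \cite[Sections~2--4]{AGM09} for torsion-free groups and are extended to groups with torsion in \cite[Appendix]{Agol}. They rest on the Dehn filling theorem, \cite{GM,Osin}. Item (3) is Wise's Malnormal Special Quotient Theorem, \cite{Wise}; see also \cite{AGM16}.

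For a finite index normal subgroup $N$ of $G$, we take $N_l=N\cap Q_l$, so that $K\le N$. By Theorem~\ref{th:special}~(1), the hypotheses of (2) and (3) hold for deep $N$. We put $\bar G=G/K$ and denote the projection by $\pi\colon\cX\to\bar\cX=K\backslash\cX$.

For any given $\rho$, the following also hold for deep $N$.
\begin{enumerate}[label=(D\arabic*)]
\item No non-trivial element of $N$ moves a vertex of depth at most $\rho$ by at most $4\rho$. In particular, $\pi$ maps $B(1,\rho)$ isometrically onto $B(\bar1,\rho)$.
\item If $g\in G$, $k\in N$, and both $gU$ and $kgU$ meet $B(1,\rho)$, then $gU=kgU$.
\end{enumerate}
To see (D2), note that $W$ has finitely many orbits on the vertices of $U$ of each depth. So only finitely many cosets $gW$ are such that $gU$ meets $B(1,\rho)$. As $W$ is closed, these cosets remain distinct modulo a deep $N$.

\begin{lem}\label{lem:uniform}
There exists $\lambda\ge0$ such that, for deep $N$, every geodesic of $\bar\cX$ with endpoints in $\bar W$ lies in $\pi(U)^{+\lambda}$.
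\end{lem}

\begin{proof}
We use the shortening argument of \cite[Section~4]{AGM09}. Let $\lambda_0$ be a quasi-convexity constant for $U$, and fix an integer $t>8\delta+2$. We may assume that the endpoints are $\bar1$ and $\bar w$. Choose a preimage $w\in W$ of $\bar w$ minimising $d(1,w)$, and a geodesic $\gamma$ from $1$ to $w$.

Suppose that a subpath $[x,y]$ of $\gamma$ of length at most $t$ does not project to a geodesic. Then $d(x,ky)<d(x,y)$ for some $k\in K\smallsetminus\{1\}$, and $d(y,ky)\le2t$. By (D1), the depth of $y$ exceeds $\lambda_0+2t$ for deep $N$. Hence the horoball containing $y$ is part of $U$ and is preserved by $k$. For deep $N$, the stabiliser in $N$ of such a horoball is contained in $W$. So $kw\in W$ is another preimage of $\bar w$, and
$$d(1,kw)\le d(1,x)+d(x,ky)+d(y,w)<d(1,w).$$
This contradicts the choice of $w$.

Therefore $\pi(\gamma)$ is a local geodesic at a scale greater than $8\delta$. Every geodesic with the same endpoints lies within $3\delta$ of it, \cite[III.H.1.13]{BH}. We put $\lambda=\lambda_0+3\delta$.
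\end{proof}

Let $c$ be the maximum of the constant $c_0$ of Lemma~\ref{lem:fix} and of the distances $d(1,f^j)$, for $f\in E$ and $j\in\Z$.

\begin{lem}\label{lem:preserve}
There exists $r\ge0$ such that, for deep $N$, we have $\Fix(\bar f,c)\subset B(\bar1,r)$ for every $f\in E$. Moreover, $\bar G$ preserves $E$ for deep $N$.
\end{lem}

\begin{proof}
No $f\in E$ lies in the stabiliser $Q$ of a horoball. Indeed, some $gWg^{-1}$ contains a finite index subgroup of $Q$. If $f\in Q$, then so does $\bigcap_jf^jgWg^{-1}f^{-j}$, against transversality.

Put $c'=3c+4\delta$. It follows that the vertices of $\Fix(f,c')$ have depth at most $c'$. By Lemma~\ref{lem:fix}~(3), there exists an integer $r$ such that $\Fix(f,c')\subset B(1,r)$ for every $f\in E$.

Suppose that $\Fix(\bar f,c)$ is not contained in $B(\bar1,r)$. It contains $\bar1$, so Lemma~\ref{lem:fix}~(2) gives a vertex of $\Fix(\bar f,c')$ at distance $r+1$ from $\bar1$. By (D1), this vertex lifts to a vertex of $\Fix(f,c')$ at distance $r+1$ from $1$. This is a contradiction.

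Now let $\bar g\bar f\bar g^{-1}=\bar f'$, with $f,f'\in E$. The vertex $\bar g$ lies in $\Fix(\bar f',c)$, so it has a preimage $g\in G\cap B(1,r)$. The element $gfg^{-1}f'^{-1}$ of $K$ belongs to a finite set that does not depend on $N$. Hence it is trivial for deep $N$.
\end{proof}

\begin{lem}\label{lem:persist}
For deep $N$, the subgroup $\bar W$ is transverse to $\bar E$.
\end{lem}

\begin{proof}
Put $\mu=\lambda+2\delta$. For $f\in E$ and $g\in G$, consider
$$Z(f,g)=\bigcap_j(f^jgU)^{+\mu},\qquad M(f,g)=\bigcap_jf^jgWg^{-1}f^{-j}.$$
The group $M(f,g)$ is finite, and we claim that $Z(f,g)$ is finite too.

A vertex of $Z(f,g)$ of depth greater than $\mu$ would lie in a horoball common to all the sets $f^jgU$. Then $M(f,g)$ would contain a finite index subgroup of the stabiliser of this horoball, which is impossible. So every vertex of $Z(f,g)$ can be written as $hx$, with $h\in G$ and $x$ in a fixed finite set. The tuple of cosets $(h^{-1}f^jgW)_j$ then takes finitely many values. Two elements $h$ with the same tuple differ by an element of $M(f,g)$. The claim follows.

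There are finitely many cosets $gW$ such that $gU$ meets $B(1,r+\mu)$. Choose an integer $\rho>r$ such that $Z(f,g)\subset B(1,\rho-1)$ for all these cosets and all $f\in E$. This choice does not depend on $N$.

Suppose that $\bigcap_j\bar f^j\bar g\bar W\bar g^{-1}\bar f^{-j}$ is infinite, for some $f\in E$ and $\bar g\in\bar G$. Let $\bar h$ be an element of infinite order in this subgroup. As $n\to\infty$, the vertices $\bar h^n$ and $\bar f\bar h^n$ go to infinity in $\bar\cX$, while staying at bounded distance from each coset $\bar f^j\bar g\bar W$.

A middle vertex $\bar y$ of a geodesic $[\bar h^n,\bar f\bar h^n]$ lies in $B(\bar1,r)$, by Lemmas~\ref{lem:fix} and~\ref{lem:preserve}. For large $n$, this geodesic also contains a vertex $\bar x$ with $d(\bar1,\bar x)=\rho$. Both vertices are far from its endpoints. Thin quadrilaterals and Lemma~\ref{lem:uniform} then show that $\bar x$ and $\bar y$ lie within $\mu$ of $\bar f^j\bar g\pi(U)$, for every $j$.

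Using $\bar y$, we choose a preimage $g$ of $\bar g$ such that $gU$ meets $B(1,r+\mu)$. Lift $\bar x$ to a vertex $x$ with $d(1,x)=\rho$. For every $j$, there exists $k_j\in K$ such that $x\in(k_jf^jgU)^{+\mu}$. Both $k_jf^jgU$ and $f^jgU$ meet $B(1,\rho+\mu+c)$, so they coincide by (D2). Hence $x\in Z(f,g)$, which contradicts the choice of $\rho$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:filling}]
Take $N$ deep, torsion-free and contained in the given finite index subgroup. By Theorems~\ref{th:AGM} and~\ref{th:special}, the group $\bar G$ is hyperbolic and cubulated.

The action of $G$ on $\cX$ is non-elementary, so some free subgroup of rank two embeds quasi-isometrically in $\cX$ by its orbit map. By (D1) and the local-to-global principle for quasi-geodesics, it also embeds quasi-isometrically in $\bar\cX$ for deep $N$. Thus $\bar G$ is non-elementary.

By Lemma~\ref{lem:preserve}, the quotient $\bar G$ preserves $E$. So the elements of $\bar E$ have prime order and finite centralisers. By Lemma~\ref{lem:persist}, the quasi-convex subgroup $\bar W$ is transverse to $\bar E$, and its height is smaller than that of $W$. We conclude by applying the induction hypothesis to $\bar G$, $\bar E$, $\bar W$ and the finite index subgroup $\bar N$.
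\end{proof}

\section{Amenable quotients}\label{sec:quotients}

It remains to assemble the two constructions.

\subsection{The direct limit}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Fix a finite generating set $S$ of $G$. Enumerate the elements $g_1,g_2,\dots$ of $G$ and the non-trivial group words $w_1,w_2,\dots$. We construct successive quotients
$$G=G_1\twoheadrightarrow G_2\twoheadrightarrow\cdots,$$
which are non-elementary, cubulated and hyperbolic, and which preserve $E$.

Given $G_n$, choose a torsion-free finite index normal subgroup $N_n$ such that:
\begin{itemize}[label=$\blacktriangleright$]
\item $N_n$ is contained in the image of $N_{n-1}$, or in $N$ if $n=1$;
\item $N_n$ contains no non-trivial element of length at most $n$;
\item $G_n/N_n$ does not satisfy the law $w_n$.
\end{itemize}
This is possible because $G_n$ is residually finite and contains a non-abelian free subgroup.

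By Theorem~\ref{th:transverse}, there is a quasi-convex subgroup $W_n\le G_n$, transverse to the image of $E$, such that $G_n/W_n$ contains a $(1/n)$-Følner set $\Phi$. Let $G'_n$ be the quotient given by Proposition~\ref{prop:filling}, with kernel in $N_n$. Push the uniform measure on $\Phi$ forward to $G'_n/\bar W_n$. Then spread the mass of each coset uniformly over that finite coset. We obtain a probability measure $\nu_n$ on $G'_n$ such that
\begin{equation}\label{eq:reiter}
\sum_{s\in S}\|s\nu_n-\nu_n\|_1\le2/n.
\end{equation}

If $E$ contains an involution, we put $G_{n+1}=G'_n$. Otherwise, every cyclic subgroup of $G'_n$ is transverse to the image of $E$, since an element of odd order that normalises an infinite cyclic group centralises it. In this case, we apply Proposition~\ref{prop:filling} to the image of $\langle g_n\rangle$, with kernel in the image of $N_n$. We call the resulting quotient $G_{n+1}$.

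Let $\bar G$ be the direct limit. The inequality \eqref{eq:reiter} passes to quotients, so $\bar G$ is amenable by Reiter's criterion. The group $\bar G$ maps onto every $G_n/N_n$. Hence it is residually finite, it satisfies no non-trivial law, and the kernel of $G\to\bar G$ lies in $N$. This gives (i).

A relation $\bar g\bar f\bar g^{-1}=\bar f'$ in $\bar G$ already holds in some $G_n$, which gives (ii). Finally, if $E$ contains no involution, then $g_n$ has finite order in $G_{n+1}$, which gives (iii).
\end{proof}

\subsection{The applications}

\begin{proof}[Proof of Theorem~\ref{th:frobenius}]
The group $G=P*\Z$ is non-elementary and acts properly and cocompactly on a tree. Its subgroup $P$ is malnormal. Apply Theorem~\ref{th:main} to the set $E$ of elements of prime order of $P$ and to the kernel $N$ of the retraction $G\to P$.

We obtain $\bar G=A\rtimes P$, where $A$ is the image of $N$. As $A$ has finite index, it is finitely generated, residually finite and amenable, and it satisfies no non-trivial law. It is a torsion group if $|P|$ is odd. Suppose that a non-trivial element of $P$ fixes $a\in A$. Then so does some $f\in E$. By Theorem~\ref{th:main}~(ii), we have $a\in P\cap A=\{1\}$.
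\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:ball}]
In the free group $\langle x,y\rangle$, choose cyclically reduced words $u_1,\dots,u_m$ as follows. None of them is a proper power, and none is conjugate to another one or to the inverse of another one. Every non-trivial element of length at most $r$ is conjugate to some $u_l^k$ with $0<|k|\le r$.

For a large odd prime $n>r$, the presentation
$$G=\langle x,y\mid u_1^n,\dots,u_m^n\rangle$$
satisfies $C'(1/6)$ and defines a non-elementary hyperbolic group. This group is cubulated, \cite{Wise04}. Each $\langle u_l\rangle$ is a malnormal subgroup of order $n$, \cite{Hue}.

Apply Theorem~\ref{th:main} to $E=\{u_1,\dots,u_m\}$ and a torsion-free $N$. In the resulting group, $\bar u_l^k$ generates $\langle\bar u_l\rangle$ for $0<|k|\le r$. So its centraliser is $\langle\bar u_l\rangle$, which has order $n$.
\end{proof}

\end{document}
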